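\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\gen}{\mathsf g}
\newcommand{\pp}{\mathfrak p}
\newcommand{\x}{\mathbf x}
\newcommand{\dbar}{\overline\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of equivariant Kuranishi charts]
{Slices, necks, and a short construction of equivariant Kuranishi charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
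We give a short proof of Fukaya's theorem that the moduli space of stable maps
to a symplectic manifold with an action of a compact Lie group $G$ has a smooth
$G$-equivariant Kuranishi chart at every point.

The chart is induced from one finite dimensional reduction on a slice, so no two
gluing constructions have to be compared. The gluing analysis is included. Its
smoothness in the gluing parameter is deduced by interpolation from an estimate
which involves no derivative in that parameter.
\end{abstract}

\keywords{stable map, Kuranishi chart, compact group action, slice, gluing}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a symplectic manifold $(X,\omega)$, either closed or convex at infinity,
a symplectic action of a compact Lie group $G$ on it, and an invariant compatible
almost complex structure $J$. Then $G$ acts on the moduli space
$\M=\M_{\gen,\ell}((X,J);\alpha)$ of stable $J$-holomorphic maps of genus $\gen$
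and class $\alpha$ with $\ell$ marked points. Our purpose is to give a simple
proof of the main theorem of \cite{Fu}.

\begin{thm}[Fukaya]\label{thm:intro}
Every $\pp\in\M$ admits a quadruple $(U,\mathcal E,s,\psi)$ of the following kind.
\begin{enumerate}
\item $U$ is a smooth effective orbifold of finite dimension with a smooth $G$-action.
\item $\mathcal E\to U$ is a smooth $G$-equivariant orbibundle.
\item $s$ is a smooth $G$-equivariant section of $\mathcal E$.
\item $\psi$ maps $s^{-1}(0)$ homeomorphically and $G$-equivariantly onto an open
subset of $\M$ containing $G\pp$.
\end{enumerate}
Moreover ${\rm ev}\circ\psi$ extends to a smooth $G$-equivariant submersion
$U\to X^\ell$.
\end{thm}

Theorem \ref{thm:main} is a more precise version, which also records the dimension
and the isotropy groups.

There are two difficulties. First, a circle in $G$ may rotate an unstable
component of the source curve, and then no choice of additional marked points is
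invariant. Second, the chart must be smooth along the nodal curves.

Fukaya meets the first difficulty by building a universal deformation of an
unstable curve over a Lie groupoid. He then uses a center of mass to assign an
obstruction space to every map near the orbit $G\pp$. The resulting solution set
is covered by gluing charts which are not $G$-invariant. One must therefore show
that it is Hausdorff and that the changes of gluing chart are smooth. The
exponential decay estimates needed for this are imported from \cite{FOOO}.

\begin{rem}
A later route goes through the global Kuranishi charts of Abouzaid--McLean--Smith
\cite{AMS1,AMS2} and Hirschi--Swaminathan \cite{HS}. Hirschi \cite{Hi} made them
equivariant for Hamiltonian actions; see also \cite[Section 6]{Ya}. These charts
cover all of $\M$, which ours do not. Their construction uses projective
embeddings of the source curves and takes a gluing theorem as input (in \cite{HS},
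the polyfold-based theorem of \cite{Sw}). The thickening is at first a topological
manifold. It acquires a smooth structure from Lashof's equivariant smoothing
theory, after which the section is known only to be continuous; see the proof of
\cite[Theorem 9.13]{AB}.
\end{rem}

The proof below uses none of these tools and quotes no gluing theorem for
pseudoholomorphic maps. It rests on two observations.

\smallskip
(A) \emph{One gluing chart is enough.} Let $\pp=[\Sigma,\vec z,u]$ and let $K$ be
the compact group of pairs $(\gamma,g)$ with $u\circ\gamma=g\circ u$. One
$K$-invariant linear condition removes both the reparametrizations of $\Sigma$ and
the directions along $G\pp$. We make a $K$-equivariant finite dimensional
reduction $V$ under this condition and put
$$
U=(G\times V)/K .
$$
The group $G$ acts on the first factor, so the action is smooth, and $U$ is
Hausdorff. It remains to identify the zero set with an open subset of $\M$. That is
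a topological statement about unperturbed $J$-holomorphic maps, and we need to
check it only along sequences converging to $\pp$.

\smallskip
(B) \emph{Derivatives in the gluing parameter decay automatically.} We solve the
equation on the neck $zw=t$ separately and keep only the boundary values of the
solution. Changing $\log t$ amounts to changing the complex structure on a fixed
annulus. Hence the inverse function theorem bounds all derivatives in $\log t$,
uniformly in $t$. The boundary values themselves converge at the rate
$|t|^{1/4}$. Landau's interpolation inequality now forces every derivative to
converge at the rate of some power of $|t|$.

\smallskip
Most ingredients have a history. Induction from a slice is the classical local
model of a compact group action; for infinite dimensional versions see \cite{DR}
and, for polyfolds, \cite{Zh}. Fixing the parametrization by integrals goes back to
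\cite[Sections 13 and 15]{FO} and \cite{Sie}. Our condition is a linearized form
of the center of mass condition of \cite{Fu}, and the group $K$ and its action on
the deformations of $\Sigma$ also come from \cite{Fu}. Gluing by matching solutions
on the necks with solutions on their complement appears in
\cite{IS,KM,RRS,Sim}. In particular Shevchishin \cite[Proposition 2.11]{Sh}
parametrizes the $J$-holomorphic maps on $zw=t$ continuously in $t$, and the Cauchy
transform is used on such necks in \cite{Sie}. The smooth structure on the gluing
parameter is that of \cite{FOOO}. Stabilization by transversals, used in Lemma
\ref{lem:proper}, is as in \cite[Appendix]{FO} and \cite{Pa}. What this paper adds
is the reduction to a single chart in (A) and the proof of smoothness in (B), which
we have not seen in the literature on gluing.

Section \ref{sec:review} lists the classical facts that we quote. In Section
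\ref{sec:group} we choose the linear data, and in Section \ref{sec:slice} we prove
the slice property. The main theorem is stated in Section \ref{sec:statement} and
proved in Section \ref{sec:proof}, apart from one proposition about a single neck.
That proposition is proved in Section \ref{sec:neck}. All dimensions are real.

\section{Stable curves and stable maps: Review}\label{sec:review}

A \emph{curve} is a connected compact nodal curve with ordered marked points, and
isomorphisms of curves preserve these points. A \emph{family} is a proper flat
holomorphic family $\mathcal C\to B$ of curves over a complex manifold. Let
$b_n\to b$ in $B$, and let $v_n$ and $v$ be continuous maps from the fibers
$\mathcal C_{b_n}$ and $\mathcal C_b$ to a metrizable space. We write $v_n\to v$ if
the convergence is uniform, that is, if $v_n(x_n)\to v(x)$ whenever $x_n\to x$ in
$\mathcal C$ along a subsequence. For isomorphisms between fibers, the target is
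the total space.

We use the local theory of the Deligne--Mumford space in the following form. See
\cite[Chapters X and XI]{ACG} or \cite[Sections 5 and 6]{RS}. Items (2) and (3) say
that its groupoid is \'etale and proper.

\begin{thm}\label{thm:DM}
\begin{enumerate}
\item Given a stable curve, take a holomorphic deformation of its normalization,
marked by the special points, with bijective Kodaira--Spencer map. Replace each node
$\nu$ by a neck $zw=t_\nu$, with independent parameters $t_\nu$. The resulting
family $\mathcal C\to B$ is universal: for any family $\mathcal C'\to B'$, an
isomorphism $\mathcal C'_{b'}\to\mathcal C_0$ extends near $b'$ to a holomorphic map
of families which is an isomorphism on each fiber.
\item In this family, let $b_n,b'_n\to0$ and let
$\phi_n:\mathcal C_{b'_n}\to\mathcal C_{b_n}$ be isomorphisms with $\phi_n\to\id$.
Then $b'_n=b_n$ and $\phi_n=\id$ for large $n$.
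\item For any two families of stable curves and any $b_n\to b$, $b_n'\to b'$, a
sequence of isomorphisms $\mathcal C'_{b'_n}\to\mathcal C_{b_n}$ has a subsequence
converging to an isomorphism $\mathcal C'_{b'}\to\mathcal C_b$.
\end{enumerate}
\end{thm}

We give $\M$ its usual metrizable topology. In it, $\pp_n\to\pp$ if and only if
$\pp$ and the $\pp_n$ with $n$ large are represented by maps $v$ and $v_n$ on fibers
of one family, with $v_n\to v$ uniformly and in $C^\infty$ on compact sets away from
the nodes. This is \cite[Definition 10.3]{FO}. The family used there is the
universal family of a stabilization of the limit curve, but by Theorem
\ref{thm:DM} (1) any family maps to that one after local sections are added.

We also use two standard analytic facts \cite[Appendices B.4 and C.1]{MS}.

\emph{Elliptic regularity.} A $J$-holomorphic map of class $W^{1,4}$ is smooth in
the interior of its domain. A sequence of such maps which is bounded in $W^{1,4}$
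and has values in a compact set has a subsequence converging in
$C^\infty_{\rm loc}$ on the interior. The complex structure of the domain may vary
in a $C^\infty$-convergent sequence.

\emph{Riemann--Roch.} For $[\Sigma,\vec z,u]\in\M$ the linearized Cauchy--Riemann
operator
$$
D_u:W^{1,4}(\Sigma;u^*TX)\to L^4(\Sigma;\Lambda^{0,1}\otimes u^*TX)
$$
is Fredholm of index $(1-\gen)\dim X+2c_1(\alpha)$. Here the norms are taken on the
normalization, and sections in the source are continuous at the nodes.

\section{The symmetry group and the obstruction space}\label{sec:group}

Fix $\pp=[\Sigma,\vec z,u]$. Let $\Sigma^*$ be the complement of the nodes and marked
points. We use the $G$-invariant metric $\omega(\cdot,J\cdot)$ on $X$. Put
$$
K=\{(\gamma,g)\in\Aut(\Sigma,\vec z)\times G\mid u\circ\gamma=g\circ u\}.
$$
An element $k=(\gamma,g)$ acts on $\Sigma$ by $\gamma$ and on $X$ by $\bar k:=g$. Let
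$\Gamma$ and $H$ be the kernel and the image of $k\mapsto\bar k$.

\begin{lem}\label{lem:compact}
The map $K\to H$ is a finite covering of compact Lie groups.
\end{lem}

\begin{proof}
The group $\Gamma$ is finite because $u$ is stable. The group $H$ is the stabilizer of
$\pp$, so it is closed in $G$. Finally $K$ is a closed subgroup of a second countable
Lie group, and a continuous surjective homomorphism between second countable Lie
groups is open.
\end{proof}

Let $\mathfrak a,\mathfrak g,\mathfrak h,\mathfrak k$ be the Lie algebras of
$\Aut(\Sigma,\vec z),G,H,K$. Choose a linear complement $\mathfrak m$ of
$\mathfrak h$ in $\mathfrak g$. Let $\mathfrak n$ be the image of the $K$-equivariant
linear map
\begin{equation}\label{eq:orbit}
\mathfrak a\oplus\mathfrak g\to W^{1,4}(\Sigma;u^*TX),\qquad
(a,A)\mapsto\frac{d}{dr}\Big|_{r=0}e^{-rA}\circ u\circ e^{ra}.
\end{equation}

\begin{lem}\label{lem:orbit}
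The map \eqref{eq:orbit} restricts to an isomorphism
$\mathfrak a\oplus\mathfrak m\to\mathfrak n$.
\end{lem}

\begin{proof}
A pair $(a,A)$ is in the kernel exactly when the vector fields $a$ and $A$ are
$u$-related, that is, when $u$ intertwines their flows. So the kernel is
$\mathfrak k$. By Lemma \ref{lem:compact}, $\mathfrak k$ projects isomorphically to
$\mathfrak h$. Hence $\mathfrak a\oplus\mathfrak m$ is a complement of $\mathfrak k$.
\end{proof}

Fix a $K$-invariant conformal metric on the normalization $\widetilde\Sigma$. We make
three invariant choices, all with compact support in $\Sigma^*$.

\smallskip\noindent\emph{The slice condition.}
Since $\dim\mathfrak n<\infty$, there is a $K$-invariant function $\chi\ge0$ in
$C_c^\infty(\Sigma^*)$ such that the form $\int\chi\langle\xi,\xi'\rangle$ is positive
definite on $\mathfrak n$. Let $\Lambda$ be the orthogonal projection onto
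$\mathfrak n$ for this form. It is $K$-equivariant, and $\Lambda\xi$ is defined for
every continuous section $\xi$ of $u^*TX$ over $\supp\chi$.

\smallskip\noindent\emph{The complex structures.}
Let $\Delta\subset\widetilde\Sigma$ be the divisor of special points. Since $\dbar$
is locally solvable, the Dolbeault map
$$
C_c^\infty(\Sigma^*;\Lambda^{0,1}\otimes T\Sigma^*)\to
H^1(\widetilde\Sigma;T\widetilde\Sigma(-\Delta))
$$
is onto. Average a complex linear right inverse over $K$ and let $Y$ be its image. A
small $\mu\in Y$ is the Beltrami coefficient of a complex structure $j_\mu$.

\smallskip\noindent\emph{The obstruction space.}
Let $W'\subset W^{1,4}(\Sigma;u^*TX)$ be defined by $\Lambda\xi=0$ and
$\xi(z_1)=\dots=\xi(z_\ell)=0$. Then $D_uW'$ is closed, $K$-invariant and of finite
codimension. The smooth forms with compact support in $\Sigma^*$ are dense in $L^4$,
so they map onto $L^4/D_uW'$. Averaging a right inverse, we get a finite dimensional
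$K$-invariant space $E_0$ of such forms with
\begin{equation}\label{eq:transv}
D_uW'+E_0=L^4(\Sigma;\Lambda^{0,1}\otimes u^*TX).
\end{equation}
Let $E_1$ be a faithful finite dimensional representation of $K$. Put
$E=E_0\oplus E_1$ and let $\iota:E\to E_0$ be the projection. The summand $E_1$ serves
only to make our orbifold effective.

\section{Deformations of the source curve and the slice}\label{sec:slice}

\subsection{An equivariant family of curves}

On each unstable component of $(\widetilde\Sigma,\Delta)$ add as few points as will
make it stable, and call the added points $\vec q$. Thus a sphere is brought up to
three special points and a torus to one. In each case one sees that
\begin{equation}\label{eq:minimal}
\mathfrak a\to\bigoplus_iT_{q_i}\Sigma,\qquad a\mapsto(a(q_i))_i,
\quad\text{is an isomorphism.}
\end{equation}
The points $\vec q$ need not be $K$-invariant. They will not enter the equations
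defining the chart.

\begin{cons}\label{cons:family}
Let $\mathcal N$ be the set of nodes. A compact group of holomorphic maps fixing a
point is linear in a suitable coordinate. So we can choose coordinates $z,w$ on the
two branches at each node in such a way that $K$ permutes these coordinates up to
factors of modulus one. Rescale them by a common factor so that the discs of radius
$2$ are embedded, are disjoint in $\widetilde\Sigma$, and miss $\vec z$, $\vec q$ and
the supports of $\chi$, $Y$ and $E_0$. One further smallness condition, depending only
on $u$ and $J$, is imposed in \eqref{eq:small}.

Let $S$ be the complement of the open unit discs. Put
$$
N_t=\{(z,w)\in\C^2\mid zw=t,\ |z|\le1,\ |w|\le1\}.
$$
For $b=(\mu,(t_\nu))$ in a small ball $B\subset Y\oplus\C^{\mathcal N}$ let
$$
\Sigma_b=(S,j_\mu)\cup\bigcup_{\nu\in\mathcal N}N_{t_\nu},
$$
attached by the coordinates $z,w$ and marked by $\vec z$. These curves form a family
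$\mathcal C\to B$ with $\Sigma_0=\Sigma$. The group $K$ acts on $S$, on $Y$, and
linearly on the pairs $(z,w)$, hence on the products $t_\nu=zw$. We take $B$ invariant.
Then $K$ acts smoothly on $\mathcal C$ by isomorphisms $k:\Sigma_b\to\Sigma_{kb}$.
\end{cons}

By \eqref{eq:minimal} and the long exact sequence, the map
$H^1(T\widetilde\Sigma(-\Delta-\vec q\,))\to H^1(T\widetilde\Sigma(-\Delta))$ is an
isomorphism. So $Y$ maps isomorphically to the first group too. Therefore
$(\Sigma_b,\vec z\cup\vec q\,)_{b\in B}$ is a universal family as in Theorem
\ref{thm:DM} (1).

\begin{lem}\label{lem:repar}
There are isomorphisms $\phi_{b,a}:\Sigma_{\beta(b,a)}\to\Sigma_b$, depending smoothly
on $(b,a)$ near $0$ in $B\times\mathfrak a$, with the following properties.
\begin{enumerate}
\item $\phi_{b,0}=\id$ and $\phi_{0,a}=e^a$.
\item If $b_n,b_n'\to0$ and isomorphisms $\phi_n:\Sigma_{b'_n}\to\Sigma_{b_n}$ converge
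to $\id$, then $\phi_n=\phi_{b_n,a_n}$ for large $n$, with $a_n\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The curves $(\Sigma_b,\vec z\cup\vec q^{\,\prime})$ with $\vec q^{\,\prime}$ near
$\vec q$ form a family over an open subset of a fiber power of $\mathcal C$. By
\eqref{eq:minimal} we can write $\vec q^{\,\prime}=e^a\vec q$ and use $(b,a)$ as smooth
coordinates on its base. Theorem \ref{thm:DM} (1) extends $\id_\Sigma$ to isomorphisms
$(\Sigma_b,\vec z\cup e^a\vec q\,)\to(\Sigma_{\beta(b,a)},\vec z\cup\vec q\,)$. Let
$\phi_{b,a}$ be their inverses.

In (2) define $a_n\to0$ by $e^{a_n}\vec q=\phi_n(\vec q\,)$. Then
$\phi_{b_n,a_n}^{-1}\circ\phi_n$ preserves $\vec q$ and converges to $\id$. It equals
$\id$ for large $n$ by Theorem \ref{thm:DM} (2). The same argument for
$\phi_n=\id_{\Sigma_{b_n}}$ and for $\phi_n=e^{a_n}$, with arbitrary $b_n,a_n\to0$,
shows that (1) holds near $0$.
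\end{proof}

\subsection{The slice}

\begin{defn}
A \emph{pair} $(b,v)$ consists of $b\in B$ and a $J$-holomorphic map $v:\Sigma_b\to X$.
Convergence of pairs means convergence of $b$ together with convergence of $v$,
uniformly and in $C^\infty$ on compact sets away from the nodes. A pair is
\emph{normalized} if $v=\exp_u\xi$ on $\supp\chi$, where $|\xi|$ is less than the
injectivity radius along $u(\Sigma)$ and $\Lambda\xi=0$.
\end{defn}

The group $K$ acts on pairs by $k(b,v)=(kb,\bar k\circ v\circ k^{-1})$. It fixes $(0,u)$
and preserves the set of normalized pairs.

\begin{lem}\label{lem:normalize}
Let $(b_n,v_n)\to(0,u)$. There is a neighborhood of $0$ in
$\mathfrak a\oplus\mathfrak m$ which, for every large $n$, contains exactly one
$(a_n,m_n)$ such that the pair
\begin{equation}\label{eq:moved}
\bigl(\beta(b_n,a_n),\ e^{-m_n}\circ v_n\circ\phi_{b_n,a_n}\bigr)
\end{equation}
is normalized. Moreover $(a_n,m_n)\to0$.
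\end{lem}

\begin{proof}
On a small ball in $\mathfrak a\oplus\mathfrak m$, the $\mathfrak n$-valued maps
$$
(a,m)\mapsto\Lambda\exp_u^{-1}(e^{-m}\circ v_n\circ\phi_{b_n,a})
$$
converge in $C^1$ to $(a,m)\mapsto\Lambda\exp_u^{-1}(e^{-m}\circ u\circ e^a)$. The limit
vanishes at $0$, and its derivative there is the isomorphism of Lemma \ref{lem:orbit}.
Apply the inverse function theorem.
\end{proof}

\begin{lem}\label{lem:proper}
Let $(b_n,v_n)$ and $(b_n',v_n')$ converge to $(0,u)$, and let
$\phi_n:\Sigma_{b'_n}\to\Sigma_{b_n}$ be isomorphisms with $v_n\circ\phi_n=v_n'$. Then
a subsequence of $\phi_n$ converges to an element of $\Gamma$.
\end{lem}

\begin{proof}
On each component where $u$ is not constant, pick a point of $\Sigma^*$ at which $u$ is
an immersion, so that these points have distinct images. Choose a smooth map
$y:X\to\R^2$ such that $y\circ u$ is a local diffeomorphism at each of them. By Sard's
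theorem there is a finite set $Z$ of regular values of $y\circ u$ such that
$P=(y\circ u)^{-1}(Z)$ lies in $\Sigma^*$ and has at least three points on each of these
components. Then $P$ is finite and $(\Sigma,\vec z\cup P)$ is stable.

For large $n$, each of the sets $P_n=(y\circ v_n)^{-1}(Z)$ and
$P'_n=(y\circ v'_n)^{-1}(Z)$ consists of exactly one point near each point of $P$, and
converges to $P$. This follows from $C^1$ convergence near $P$ and uniform convergence
elsewhere. We have $\phi_n(P_n')=P_n$. Pass to a subsequence along which the induced
permutation of $P$ is constant. By Theorem \ref{thm:DM} (3), a further subsequence
converges to some $\gamma\in\Aut(\Sigma,\vec z)$. In the limit $u\circ\gamma=u$.
\end{proof}

\begin{prop}\label{prop:slice}
\begin{enumerate}
\item If $\pp_n\to\pp$ in $\M$, then there are normalized pairs converging to $(0,u)$
which, for large $n$, represent points of $G\pp_n$.
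\item Let $(b_n,v_n)$ and $(b'_n,v'_n)$ be normalized pairs converging to $(0,u)$.
Suppose that $v_n\circ\phi_n=g_n\circ v_n'$, where $g_n\in G$ and
$\phi_n:\Sigma_{b'_n}\to\Sigma_{b_n}$ is an isomorphism. Then for infinitely many $n$
there is $k_n\in K$ with $\phi_n=k_n|_{\Sigma_{b'_n}}$ and $g_n=\bar k_n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Represent the convergence on some family, extend $\vec q$ to local sections, and
apply Theorem \ref{thm:DM} (1). This represents $\pp_n$ by pairs $(b_n,v_n)\to(0,u)$.
Now take the pairs \eqref{eq:moved}.

(2) We pass to subsequences freely. For $k\in K$ we may replace
$$
(b_n',v_n'),\ \phi_n,\ g_n\qquad\text{by}\qquad
k(b_n',v_n'),\ \phi_n\circ k^{-1},\ g_n\bar k^{-1}
$$
without changing the hypothesis or the conclusion. Here $k$ may also run through a
convergent sequence. We make such a replacement three times.

First, we may assume $g_n\to g$. Then $g_n\circ v_n'\to g\circ u$. The maps
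$g_n\circ v'_n$ and $v_n$ are isomorphic, and for large $n$ they define a point of
$\M$: their class is $\alpha$ by uniform convergence, and they are stable because
automorphisms of $v_n$ permute the stabilizing set $P_n$ of the last proof. Since $\M$
is Hausdorff, $g\pp=\pp$. So $g\in H$, and after a replacement $g_n\to1$.

Second, Lemma \ref{lem:proper} now applies to $v_n$ and $g_n\circ v'_n$. After a
replacement by an element of $\Gamma$ we have $\phi_n\to\id$.

Third, write $g_n=e^{m_n}h_n$ with $m_n\to0$ in $\mathfrak m$ and $h_n\to1$ in $H$. By
Lemma \ref{lem:compact}, $h_n$ lifts to a sequence tending to $1$ in $K$. After a
replacement $g_n=e^{m_n}$, and still $\phi_n\to\id$.

By Lemma \ref{lem:repar}, $\phi_n=\phi_{b_n,a_n}$ with $a_n\to0$. Thus \eqref{eq:moved}
is the normalized pair $(b_n',v_n')$. The value $(0,0)$ in place of $(a_n,m_n)$ gives
the normalized pair $(b_n,v_n)$. Lemma \ref{lem:normalize} implies $(a_n,m_n)=(0,0)$ for
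large $n$. Hence $\phi_n=\id$ and $g_n=1$.
\end{proof}

\section{Equivariant Kuranishi charts and the statement of the main theorem}
\label{sec:statement}

We follow the conventions of \cite[Section 5]{Fu}. Orbifolds are effective, Hausdorff
and paracompact. An action of $G$ on an orbifold is smooth if the action map lifts
locally to smooth equivariant maps of orbifold charts. For an action on a vector bundle
the lifts are also linear on the fibers.

\begin{defn}
A \emph{$G$-equivariant Kuranishi chart} of $\M$ at $\pp$ is a quadruple
$(U,\mathcal E,s,\psi)$ with the properties (1)--(4) of Theorem \ref{thm:intro}. The
evaluation map ${\rm ev}:\M\to X^\ell$ is \emph{weakly submersive} on the chart if
${\rm ev}\circ\psi$ is the restriction of a smooth submersion $U\to X^\ell$.
\end{defn}

\begin{thm}\label{thm:main}
There is a $G$-equivariant Kuranishi chart of $\M$ at every point $\pp$. The evaluation
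map is weakly submersive on it, by a $G$-equivariant submersion. The isotropy group of
a point of $s^{-1}(0)$ is the automorphism group of the corresponding stable map, and
$$
\dim U-\operatorname{rank}\mathcal E=(1-\gen)(\dim X-6)+2c_1(\alpha)+2\ell .
$$
\end{thm}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Solutions on a neck}

Let $|t|<1/4$ and let $D$ be the closed unit disc. Divide $N_t$ into the halves
$N_t^+=\{|z|\ge|w|\}$ and $N_t^-=\{|w|\ge|z|\}$, with the metrics $|dz|^2$ and $|dw|^2$
respectively. Thus $N_t^+$ is the flat region $|t|^{1/2}\le|z|\le1$. We use the
following Banach spaces of $\C^d$-valued functions and forms.
\begin{itemize}
\item $W_t$ consists of the continuous functions on $N_t$ of class $W^{1,4}$ on each
half, with $\|v\|=\sup|v|+\|dv\|_{L^4}$.
\item $L_t$ consists of the $(0,1)$-forms of class $L^4$ on $N_t$.
\item $\mathcal H\subset W_0$ consists of the functions holomorphic on both discs.
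\item $\mathcal B$ consists of the pairs of boundary values of functions in
$W^{1,4}(D)$, with the quotient norm.
\end{itemize}
Restriction to the circles $|z|=1$ and $|w|=1$ is a map $W_t\to\mathcal B$,
$v\mapsto v|_\partial$, bounded independently of $t$. If these boundary values have
Fourier series $\sum c_iz^i$ and $\sum c'_iw^i$, put
$$
\Pi v=\frac{c_0+c_0'}2+\sum_{i>0}(c_iz^i+c_i'w^i).
$$
We check in Lemma \ref{lem:linear} that $\Pi:W_t\to\mathcal H$ is bounded. Finally put
$$
t(\sigma)=e^{-1/|\sigma|}\,\sigma/|\sigma|,\qquad t(0)=0 .
$$
This is a homeomorphism from $\C$ to the open unit disc which commutes with rotations.

\begin{prop}\label{prop:neck}
Let $J$ be a smooth almost complex structure near $0\in\C^d$ which is standard at $0$.
If $\rho>0$ is small enough and $\delta>0$ is small enough in terms of $\rho$, the
following holds for $|t|<1/4$ and $f\in\mathcal H$ with $\|f\|<\delta$.
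\begin{enumerate}
\item There is exactly one $J$-holomorphic $v=v_{t,f}\in W_t$ with $\sup|v|<\rho$ and
$\Pi v=f$.
\item The norms $\|v_{t,f}\|$ are bounded, and $(f,z,w)\mapsto v_{zw,f}(z,w)$ is
continuous.
\item The map $f\mapsto v_{0,f}\in W_0$ is smooth. Its derivative is an isomorphism from
$\mathcal H$ onto the kernel of the linearized Cauchy--Riemann operator at $v_{0,f}$.
\item The map $(\sigma,f)\mapsto v_{t(\sigma),f}|_\partial\in\mathcal B$ is of class
$C^\infty$.
\end{enumerate}
\end{prop}

We postpone the proof to Section \ref{sec:neck}.

\subsection{Finite dimensional reduction}

For each node $\nu$, identify a neighborhood of $u(\nu)$ with a neighborhood of $0$ in the
Hermitian space $T_{u(\nu)}X$ by the exponential map. Apply Proposition \ref{prop:neck}
there, with the same $\rho$ and $\delta$ for all $\nu$, and write $\mathcal H_\nu$,
$\mathcal B_\nu$, $v^\nu_{t,f}$. Let $u_\nu$ be the restriction of $u$ to the copy of
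$N_0$ at $\nu$, and put $f^0_\nu=\Pi u_\nu$. The norm of $u_\nu$ in $W_0$ tends to zero as
the discs of Construction \ref{cons:family} shrink. So we may assume
\begin{equation}\label{eq:small}
\sup|u_\nu|<\rho,\qquad\|f^0_\nu\|<\delta .
\end{equation}
Then $u_\nu=v^\nu_{0,f_\nu^0}$. Consider the Banach spaces
\begin{align*}
\mathbb W&=Y\oplus\C^{\mathcal N}\oplus E\oplus
\{\xi\in W^{1,4}(S;u^*TX)\mid\Lambda\xi=0\}\oplus\bigoplus_\nu\mathcal H_\nu,\\
\mathbb L&=L^4(S;\Lambda^{0,1}\otimes u^*TX)\oplus\bigoplus_\nu\mathcal B_\nu .
\end{align*}
A small element $\x=(\mu,\sigma,e,\xi,f)\in\mathbb W$ determines a point of $B$ and maps
on the pieces of the corresponding curve:
$$
b(\x)=(\mu,(t(\sigma_\nu))_\nu),\qquad v_S=\exp_u\xi,\qquad
v_\nu=v^\nu_{t(\sigma_\nu),\,f^0_\nu+f_\nu}.
$$
Define
\begin{equation}\label{eq:F}
F(\x)=\Bigl(\mathcal P\,\dbar_{j_\mu,J}v_S-\iota e,\ \
(v_S|_{\partial_\nu}-v_\nu|_\partial)_\nu\Bigr)\in\mathbb L .
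\end{equation}
Here $\partial_\nu$ denotes the two boundary circles of $S$ at $\nu$, and the difference
is taken in $T_{u(\nu)}X$. The operator $\mathcal P$ is parallel transport from $v_S$ back
to $u$ along the geodesics $\exp_u(r\xi)$, for a $G$-invariant Hermitian connection,
followed by taking the $(0,1)$-part for $j_0$. For small $\mu$ it is an isomorphism on
forms of type $(0,1)$ for $j_\mu$.

The surface $S$ is fixed, so the terms of \eqref{eq:F} involving $v_S$ are smooth in $\x$.
The terms $v_\nu|_\partial$ are smooth by Proposition \ref{prop:neck} (4). So $F$ is a smooth
map near $0$, and $F(0)=0$.

The group $K$ acts on $\mathbb W$ and $\mathbb L$ by linear isometries for suitable norms,
and the actions are strongly continuous. The map $F$ is equivariant. Indeed $K$ acts
unitarily in our exponential coordinates, and $\Pi$ commutes with rotating and exchanging
$z$ and $w$, so the neck solutions are equivariant by their uniqueness.

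\begin{lem}\label{lem:onto}
The map $\x\mapsto(dF(0)\x,\ \xi(z_1),\dots,\xi(z_\ell))$ from $\mathbb W$ to
$\mathbb L\oplus\bigoplus_iT_{u(z_i)}X$ is onto. The space $\mathbb T=\ker dF(0)$ contains
$E_1$, and
\begin{equation}\label{eq:dimT}
\dim\mathbb T=\dim B+\ind D_u-\dim\mathfrak n+\dim E .
\end{equation}
\end{lem}

\begin{proof}
Restrict to the subspace $\mu=\sigma=0$. By Proposition \ref{prop:neck} (3) we may replace
the variable $f_\nu$ by a solution $\zeta_\nu$ of $D_u\zeta_\nu=0$ on the copy of $N_0$ at
$\nu$. The derivative becomes
\begin{equation}\label{eq:dF}
(e,\xi,\zeta)\mapsto\bigl(D_u\xi-\iota e,\ (\xi|_{\partial_\nu}-\zeta_\nu|_\partial)_\nu\bigr).
\end{equation}
The second component and the values $\xi(z_i)$ can be prescribed using a section $\xi$
supported near $\partial S\cup\vec z$ and away from $\supp\chi$. It remains to obtain a given
$\eta\in L^4(S)$ with all the other components zero. Extend $\eta$ by zero to $\Sigma$. By
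\eqref{eq:transv}, $\eta=D_u\hat\xi-\iota e$ with $\hat\xi\in W'$. Take for $\xi$ and
$\zeta_\nu$ the restrictions of $\hat\xi$. This proves surjectivity.

Sections of class $W^{1,4}$ with equal boundary values patch together. So the kernel of
\eqref{eq:dF} is the kernel of $D_u-\iota$ on $\ker\Lambda\oplus E$ over $\Sigma$. That
operator is onto and has index $\ind D_u-\dim\mathfrak n+\dim E$. The variables $(\mu,\sigma)$
add $\dim B$ to the dimension of the kernel. Finally $F$ does not depend on the
$E_1$-component.
\end{proof}

Average a bounded projection $\mathbb W\to\mathbb T$ over $K$. By the implicit function
theorem, the resulting equivariant projection maps a neighborhood $V$ of $0$ in $F^{-1}(0)$
diffeomorphically onto an invariant open ball in $\mathbb T$. In this coordinate $K$ acts on
$V$ by a continuous finite dimensional representation, hence smoothly. The representation is
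faithful because $E_1\subset\mathbb T$.

For $\x\in V$ the maps $v_S$ and $v_\nu$ patch to a map $u_\x:\Sigma_{b(\x)}\to X$ of class
$W^{1,4}$. Put
$$
s_V(\x)=e,\qquad{\rm ev}_V(\x)=(u_\x(z_i))_i=(\exp_{u(z_i)}\xi(z_i))_i .
$$
Both maps are smooth and $K$-equivariant. By Lemma \ref{lem:onto}, ${\rm ev}_V$ is a
submersion after we shrink $V$.

\begin{lem}\label{lem:zero}
The assignment $\x\mapsto(b(\x),u_\x)$ is a $K$-equivariant injection from $s_V^{-1}(0)$ to
the set of normalized pairs, and it preserves convergence of sequences. Every sequence of
normalized pairs converging to $(0,u)$ is, for large $n$, the image of a sequence $\x_n\to0$.
\end{lem}

\begin{proof}
If $e=0$ then $u_\x$ is $J$-holomorphic, and it is normalized because $\Lambda\xi=0$. We
recover $(\mu,\sigma)$ from $b(\x)$, and the other components from
\begin{equation}\label{eq:recover}
\xi=\exp_u^{-1}(u_\x|_S),\qquad f_\nu=\Pi(u_\x|_{N_{t_\nu}})-f_\nu^0 .
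\end{equation}
If $\x_n\to\x$, then $u_{\x_n}\to u_\x$ uniformly and with bounded $W^{1,4}$ norms, by
Proposition \ref{prop:neck} (2). Elliptic regularity gives $C^\infty$ convergence away from the
nodes.

Conversely, let normalized pairs $(b_n,v_n)$ converge to $(0,u)$. Define $\x_n\in\mathbb W$ by
$b(\x_n)=b_n$, $e=0$, and \eqref{eq:recover} with $v_n$ in place of $u_\x$. Since $v_n\to u$ in
$C^\infty(S)$ and $\Pi$ depends only on boundary values, $\x_n\to0$. By uniform convergence and
\eqref{eq:small}, $\sup|v_n|<\rho$ on each neck for large $n$. By the uniqueness in Proposition
\ref{prop:neck} (1), $v_n$ agrees there with the neck solution determined by $\x_n$. Hence
$F(\x_n)=0$ and $v_n=u_{\x_n}$.
\end{proof}

\subsection{Induction from $K$ to $G$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After shrinking $V$ we have the following.
\begin{enumerate}
\item[$(*)$] If $\x,\x'\in s_V^{-1}(0)$ and $u_\x\circ\phi=g\circ u_{\x'}$ for an isomorphism
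$\phi$ and $g\in G$, then $(\phi,g)$ is given by an element $k\in K$, and $\x=k\x'$.
\end{enumerate}
Indeed, if no such $k$ existed for a sequence of examples with $\x,\x'\to0$, this would
contradict Proposition \ref{prop:slice} (2). Given $k$, the equality $\x=k\x'$ follows from the
injectivity in Lemma \ref{lem:zero}. By $(*)$ with $\x=\x'$ and $g=1$, the automorphism group of
$u_\x$ is the stabilizer $\Gamma_\x$. In particular $u_\x$ is stable. Its class is $\alpha$ for
$V$ small, since it is uniformly close to $u$.

Let $K$ act on $G$ by $g\mapsto g\bar k^{-1}$, and diagonally on products. Put
$$
U=(G\times V)/K,\qquad\mathcal E=(G\times V\times E)/K,\qquad s[g,\x]=[g,\x,s_V(\x)],
$$
and on $s^{-1}(0)$ put
$$
\psi[g,\x]=[\Sigma_{b(\x)},\vec z,\,g\circ u_\x]\in\M .
$$
The group $G$ acts by left multiplication, and $s$ and $\psi$ are equivariant.

The space $U$ is Hausdorff and paracompact because $K$ is compact. For $g\in G$ and a small ball
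$\mathfrak m'\subset\mathfrak m$, the map $(m,\x)\mapsto[ge^m,\x]$ identifies
$\mathfrak m'\times(V/\Gamma)$ with an open subset of $U$. This orbifold chart is effective, since
$\Gamma$ acts linearly and faithfully on $V$. In a relation $g'g_1e^m=g_2e^{m'}\bar k$, the
elements $m'$ and $k$ can locally be chosen to depend smoothly on $(g',m)$, by Lemma
\ref{lem:compact}. So the transitions between these charts and the action of $g'$ lift to the
smooth maps $(m,\x)\mapsto(m',k\x)$. The same holds with $V\times E$ in place of $V$. This proves
(1), (2) and (3) of Theorem \ref{thm:intro}, and the isotropy group of $[g,\x]$ is $\Gamma_\x$.
The map $[g,\x]\mapsto g\cdot{\rm ev}_V(\x)$ is the required submersion.

The map $\psi$ is continuous by Lemma \ref{lem:zero}. If $\psi[g_1,\x]=\psi[g_2,\x']$, then $(*)$
gives $k$ with $\bar k=g_1^{-1}g_2$ and $\x=k\x'$, so $[g_1,\x]=[g_2,\x']$. Thus $\psi$ is
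injective. Replace $V$ by a smaller ball. Then $\psi$ extends to a continuous injection on a compact
space, so it is a homeomorphism onto its image. By Proposition \ref{prop:slice} (1) and Lemma
\ref{lem:zero}, every sequence converging to $\pp$ eventually lies in this image. So the interior
$O$ of the image is a $G$-invariant open set containing $\pp$. Remove from $U$ the closed invariant
set $s^{-1}(0)\setminus\psi^{-1}(O)$. Now (4) holds.

Finally $\dim U=\dim\mathfrak m+\dim\mathbb T$ and
$\dim\mathfrak n=\dim\mathfrak a+\dim\mathfrak m$. Since $B$ is the base of a universal family,
\eqref{eq:minimal} gives $\dim B=6\gen-6+2\ell+\dim\mathfrak a$. The dimension formula follows from
\eqref{eq:dimT}.
\end{proof}

\section{Gluing and smoothness on one neck}\label{sec:neck}

In this section we prove Proposition \ref{prop:neck}. The letter $C$ denotes constants independent
of $t$ and $f$.

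\subsection{The linear equation}

\begin{lem}\label{lem:linear}
The map $(\dbar,\Pi):W_t\to L_t\oplus\mathcal H$ is an isomorphism. It and its inverse are bounded
independently of $t$.
\end{lem}

\begin{proof}
Let $\mathsf T:L^4(D)\to W^{1,4}(D)$ be the Cauchy transform. It is a right inverse of
$\partial/\partial\bar z$, bounded by the Calder\'on--Zygmund inequality. For
$\varphi\in W^{1,4}(D)$ with boundary values $\sum c_iz^i$, the Cauchy--Pompeiu formula reads
$\sum_{i\ge0}c_iz^i=\varphi-\mathsf T(\partial\varphi/\partial\bar z)$. So $\Pi$ is the composition
of $v\mapsto v|_\partial$ with a fixed bounded map $\mathcal B\to\mathcal H$. If $v$ is holomorphic
and $\Pi v=0$, then all its Laurent coefficients (Taylor coefficients, if $t=0$) vanish. Hence
$(\dbar,\Pi)$ is injective.

Pull-back by either coordinate is a uniformly bounded map $W^{1,4}(D)\to W_t$. To see this for $w$
and $t\ne0$, note that $|dw/dz|\le1$ on $N_t^+$. Hence
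$$
\int_{N_t^+}|d(\varphi\circ w)|^4=\int_{w(N_t^+)}|d\varphi|^4\,\Bigl|\frac{dw}{dz}\Bigr|^2
\le\int_D|d\varphi|^4 .
$$
In particular the map
$$
r_t:W_0\to W_t,\qquad(r_tv)(z,w)=v(z,0)+v(0,w)-v(0,0),
$$
is uniformly bounded. For $f\in\mathcal H$ we have $\dbar r_tf=0$ and $\Pi r_tf=f$.

Given $\eta\in L_t$, write it as $\eta_+d\bar z$ on $N_t^+$ and as $\eta_-d\bar w$ on $N_t^-$, and
extend $\eta_\pm$ by zero to $D$. Put $v=(\mathsf T\eta_+)(z)+(\mathsf T\eta_-)(w)$. Each summand is
holomorphic on the opposite half, so $\dbar v=\eta$. Then $v+r_t(f-\Pi v)$ is a preimage of
$(\eta,f)$ of norm at most $C(\|\eta\|+\|f\|)$.
\end{proof}

\subsection{The nonlinear equation}

Put $Q=(J+i)^{-1}(i-J)$. This is a smooth function near $0\in\C^d$ with values in the antilinear
endomorphisms, and $Q(0)=0$. For a map $v$ on a surface with complex structure $j$ we have
$J\,dv-dv\,j=(J+i)(\dbar v-Q(v)\partial v)$. So $v$ is $J$-holomorphic if and only if
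\begin{equation}\label{eq:CR}
\dbar v-Q(v)\partial v=0,
\end{equation}
and at a solution the linearizations of the two equations have the same kernel.

We add a parameter $\tau\in\C$, which will account for changes of $\log t$. Fix a smooth function
$\kappa$ on $[0,1]$ which is $1$ on $[0,1/2]$ and $0$ near $1$. For small $\tau$,
$$
\theta_\tau(z)=z\,e^{\tau\kappa(|z|)}
$$
is a diffeomorphism of $D$. The pull-back of the standard complex structure by $\theta_\tau$ is
standard outside the annulus $1/2\le|z|\le1$. This annulus lies in $N_t^+$ for every $t$, so we
obtain a complex structure $j^\tau$ on $N_t$. Let $\partial_\tau$ and $\dbar_\tau$ be its operators,
and put
$$
\Phi_t(\tau,v)=\Bigl(\tau,\ \bigl(\dbar_\tau v-Q(v)\partial_\tau v\bigr)^{0,1},\ \Pi v\Bigr)
\in\C\oplus L_t\oplus\mathcal H .
$$
The $(0,1)$-part is taken for the standard structure. For small $\tau$ this projection is injective
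on forms of type $(0,1)$ for $j^\tau$. So the middle component vanishes exactly when $v$ is
$(j^\tau,J)$-holomorphic.

\begin{proof}[Proof of Proposition \ref{prop:neck} (1) and (3)]
The middle component of $\Phi_t$ is linear in $dv$. Its coefficients are smooth functions of $\tau$
and of the value of $v$, with derivatives bounded independently of $t$ and of the point of $N_t$.
Since $\sup|v|\le\|v\|$, each derivative of $\Phi_t$ is bounded on a fixed ball, independently of
$t$. Also $\Phi_t(\tau,0)=(\tau,0,0)$ and $d\Phi_t(0,0)=\id\oplus(\dbar,\Pi)$.

By Lemma \ref{lem:linear}, the inverse function theorem therefore applies with constants independent
of $t$. On a ball of fixed radius $\epsilon$, the map $\Phi_t$ is a diffeomorphism onto an open set
containing a ball of fixed radius. Its inverse is uniformly Lipschitz, and by the chain rule each
derivative of the inverse is uniformly bounded. For small $\tau$ and $\|f\|<\delta$, define
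$v_t(\tau,f)$ by $\Phi_t(\tau,v_t(\tau,f))=(\tau,0,f)$. Then
\begin{equation}\label{eq:bounded}
\|v_t(\tau,f)\|\le C\|f\|,\qquad\|d^kv_t(\tau,f)\|\le C_k\quad(k\ge1),
\end{equation}
where $d$ is the derivative in $(\tau,f)$. Put $v_{t,f}=v_t(0,f)$. This gives the existence in (1)
once $C\delta<\rho$. It also gives (3), since $d\Phi_0$ is invertible at $(0,v_{0,f})$.

For uniqueness, let $v\in W_t$ solve \eqref{eq:CR} with $\sup|v|<\rho$ and $\Pi v=f$. By Lemma
\ref{lem:linear},
$$
\|v\|\le C\bigl(\|Q(v)\partial v\|_{L^4}+\|f\|\bigr)\le C\rho\|v\|+C\delta .
$$
For small $\rho$ and $\delta$ this gives $\|v\|\le2C\delta<\epsilon$. So $(0,v)$ lies in the ball on
which $\Phi_t$ is injective, and $v=v_{t,f}$.
\end{proof}

\subsection{Dependence on the gluing parameter}

\begin{lem}\label{lem:shift}
Let $t\ne0$ and use $z$ as a coordinate on all of $N_t$. For small $\tau$ we have
$v_t(\tau,f)=v_{te^\tau,f}\circ\theta_\tau$ and $v_t(\tau,f)|_\partial=v_{te^\tau,f}|_\partial$.
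\end{lem}

\begin{proof}
The map $\theta_\tau$ is a biholomorphism $(N_t,j^\tau)\to N_{te^\tau}$. It preserves $z$ near $|z|=1$.
It preserves $w$ near $|w|=1$, because there $te^\tau/\theta_\tau(z)=t/z$. So
$v_t(\tau,f)\circ\theta_\tau^{-1}$ has the same boundary values as $v_t(\tau,f)$, and it satisfies the
conditions of Proposition \ref{prop:neck} (1) for $te^\tau$ and $f$.
\end{proof}

\begin{lem}\label{lem:C0}
We have $\|v_{t,f}-r_tv_{0,f}\|\le C|t|^{1/4}$ and
$\bigl\|v_{t,f}|_\partial-v_{0,f}|_\partial\bigr\|\le C|t|^{1/4}$.
\end{lem}

\begin{proof}
Put $v=v_{0,f}$. By elliptic regularity, $|dv|\le C$ on the two discs of radius $1/2$. On $N_t^+$ we have
$r_tv=v(z,0)+\zeta(z)$, where $\zeta(z)=v(0,t/z)-v(0,0)$ and $|t/z|\le|t|^{1/2}<1/2$. Hence
$$
|\zeta|\le C|t|^{1/2},\qquad
\int_{N_t^+}|d\zeta|^4\le C\int_{|t|^{1/2}}^1\frac{|t|^4}{r^8}\,r\,dr\le C|t| .
$$
The same holds on $N_t^-$. So the boundary values of $r_tv$ and $v$ differ by at most $C|t|^{1/4}$ in
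$\mathcal B$. Since $v(z,0)$ solves \eqref{eq:CR}, the left side of \eqref{eq:CR} for $r_tv$ equals
$$
\dbar\zeta-Q(v+\zeta)\partial\zeta-\bigl(Q(v+\zeta)-Q(v)\bigr)\partial v
$$
on $N_t^+$, and similarly on $N^-_t$. Its $L^4$ norm is at most $C|t|^{1/4}$. Thus
$\|\Phi_t(0,r_tv)-(0,0,f)\|\le C|t|^{1/4}$. For small $\delta$ we have $\|r_tv\|<\epsilon$, so the Lipschitz
bound for $\Phi_t^{-1}$ gives the first inequality. The second follows from the first and the comparison of
boundary values above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neck} (2) and (4)]
The bound in (2) is part of \eqref{eq:bounded}. Continuity follows from Lemma \ref{lem:shift} where
$zw\ne0$, and from the first inequality of Lemma \ref{lem:C0} where $zw=0$.

For (4), put
$$
R(\lambda,f)=v_{e^{-\lambda},f}|_\partial-v_{0,f}|_\partial,\qquad T=\operatorname{Re}\lambda>\log4 .
$$
By Lemma \ref{lem:shift} and \eqref{eq:bounded}, $R$ is smooth and each of its derivatives is bounded. By
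Lemma \ref{lem:C0}, $\|R\|\le Ce^{-T/4}$.

For a $C^2$ map $\Psi$ between Banach spaces, Taylor's formula gives Landau's inequality
$$
\|d\Psi(x)\|\le\frac2r\sup\|\Psi\|+r\sup\|d^2\Psi\|,
$$
with the suprema taken over the ball of radius $r$ about $x$. Suppose that $\|d^kR\|=O(e^{-cT})$ as
$T\to\infty$, uniformly on each ball $\|f\|\le\delta'$ with $\delta'<\delta$. Taking $\Psi=d^kR$ and
$r=e^{-cT/2}$, we get $\|d^{k+1}R\|=O(e^{-cT/2})$ in the same sense. By induction,
\begin{equation}\label{eq:decay}
\|d^kR\|=O\bigl(e^{-T/2^{k+2}}\bigr)\qquad\text{for every }k\ge0 .
\end{equation}

Now $t(\sigma)=e^{-\lambda}$ for $\lambda=1/|\sigma|-i\arg\sigma$. Each derivative of $\lambda$ in $\sigma$
grows at most like a power of $T=1/|\sigma|$. By \eqref{eq:decay}, every derivative of
$(\sigma,f)\mapsto R(\lambda(\sigma),f)$, including the map itself, is $O(|\sigma|^2)$ as $\sigma\to0$, locally
uniformly in $f$. The extension by zero of each derivative is therefore differentiable along $\sigma=0$, with
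derivative zero. So the extension of this map by zero is of class $C^\infty$. Adding the smooth map
$f\mapsto v_{0,f}|_\partial$ gives (4).
\end{proof}

This completes the proof of Proposition \ref{prop:neck}, and with it the proof of Theorems \ref{thm:main} and
\ref{thm:intro}.

\end{document}
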